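# Virasoro and Super-Virasoro Symmetries of Fermionic Constrained Super-KP Hierarchies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the additional symmetries of the constrained Manin–Radul hierarchies $SKP_{(R;M_B,M_F)}$ with a fermionic super-Lax operator, for every odd $R$ and every $M=M_B+M_F\ge1$. We admit all flows that fix the vacuum and are formal power series in the fields, with iterated integrals of any depth. First, each of these hierarchies carries the whole Virasoro algebra, compatible with both the bosonic and the modified fermionic isospectral flows. Second, for $(R,M)\ne(1,1)$ the Virasoro flows and two twisted loop superalgebras of queer type exhaust the symmetries. Third, the two hierarchies with $R=M=1$ have an odd recursion operator and carry the full $N=2$ super-Virasoro algebra. Within the same class of flows, no other hierarchy with $M\ge1$, fermionic or bosonic, has super-Virasoro symmetry.

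## 1. Introduction

Additional symmetries of an integrable hierarchy commute with its isospectral evolution but may depend explicitly on the times. Orlov and Schulman gave them an operator form for the KP hierarchy [1], and their Virasoro subalgebra underlies the constraints on matrix-model partition functions. For the Manin–Radul super-KP hierarchy [2] the analogous flows span a super-$W_{1+\infty}$ algebra [3]. Most equations of physical interest belong to reductions, however, and in general the Orlov–Schulman flows are not tangent to these. For ordinary constrained KP, Aratyn, Nissimov and Pacheva repaired the Virasoro flows by adding terms bilinear in eigenfunctions [4].

Our subject is the family $SKP_{(R;M_B,M_F)}$ of supersymmetric reductions introduced in ref. [5]. Nissimov and Pacheva [6] found superloop symmetries for these hierarchies, and Virasoro symmetries when the super-Lax operator is bosonic ($R$ even). In their Section 9 they note two limits of the method. It gives no Virasoro flows for fermionic super-Lax operators ($R$ odd), and no super-Virasoro or higher super-$W$ flows in either case. The later work known to us concerns non-supersymmetric constraints [7] or supersymmetric hierarchies of B type [8]. A closely related result is due to Lechtenfeld and Sorin [9], who found a recursion operator and an $N=2$ algebra of time-independent flows for a different first-order reduction.

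Let $\mathfrak S$ be the algebra of additional symmetries defined in Section 2. To $X\in\mathfrak S$ we attach the operator $P$ given by its action on the eigenfunctions, $X\Phi=P\Phi+{}$nonlinear terms. Put
$$\mathcal D=\partial_\theta+\theta\partial,\qquad Q=\partial_\theta-\theta\partial,\qquad E=2x\partial+\theta\partial_\theta .$$
We prove the following for all odd $R$ and all $M\ge1$.

- **(A)** $X$ is determined by $P$ and is at most quadratic in the times.
- **(B)** If $(R,M)\neq(1,1)$, the operators $P$ that occur are exactly the linear combinations of
$$Q^m,\qquad \alpha\,\mathcal D^{Rm},\qquad P_k=\tfrac12\Big(\frac ER+k+\tfrac12\Big)\partial^{Rk},\qquad m,k\in\mathbb Z,\tag{1}$$
where $\alpha$ is a constant $M\times M$ matrix. Hence
$$\mathfrak S\cong \mathrm{Vir}\ltimes\big(\mathfrak q(1)^{(2)}\oplus\mathfrak q(M)^{(2)}\big)\big/\,\mathbb C[\partial^{\pm R}].\tag{2}$$
Here Vir is centerless, and the twisted queer loop superalgebras are $\mathbb C[Q^{\pm1}]$ and $\mathrm{Mat}_M\otimes\mathbb C[\mathcal D^{\pm R}]$, with their common elements identified.
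- **(C)** If $R=M=1$, all operators (1) occur, and $\mathfrak S$ is the larger algebra of first-order differential operators on the supercircle. It contains the centerless $N=2$ super-Virasoro algebra.
- **(D)** For no other $SKP_{(R;M_B,M_F)}$ with $M\geq1$, whether $R$ is odd or even, does $\mathfrak S$ contain a super-Virasoro algebra.

The positive-grade algebra of ref. [6] is the part $\alpha\mathcal D^{Rm}$, $m\ge1$, of (1). The negative-grade flows of ref. [6] involve a choice of zero modes and in general move the vacuum. Flows that move the vacuum are not classified here.

Several ideas are borrowed. We build the recursion operator by multiplying with the Lax operator, as in ref. [10], and use master symmetries [11]. Our obstruction is a resonance argument in the spirit of refs. [12]. It leads to Jordan pairs, whose link with Schrödinger-type systems is due to Svinolupov [13]. The exception (C) reflects the fact that Jordan derivations of a superalgebra with commutative even part need not be derivations [14].

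Section 2 fixes the setting. Sections 3 and 4 construct the recursion operator and the flows. Section 5 shows that there are no others, and Section 6 treats $R=M=1$. Section 7 collects the results and deals with even $R$.

## 2. Fermionic Constrained Hierarchies and Their Nonlocal Flows

***2.1 Super-Lax Operators***

Constants lie in a Grassmann algebra $\Lambda$ with infinitely many generators. Odd flows are multiplied by odd constants, so $[\,,]$ is always the ordinary commutator. The automorphism $\sigma$ changes the sign of odd quantities. A prime on a field means $\partial_x$, and $\mathcal D_\theta f$ is $\mathcal D$ applied to $f$.

Operators act on functions from the left, $A(f)$, and from the right, $g\cdot A$. The right action replaces conjugation. It is fixed by $g\cdot f=gf$ and $g\cdot\mathcal D=-\mathcal D_\theta\sigma(g)$. If $A_-=\sum f_i\mathcal D^{-1}g_i$ and $B_-=\sum \tilde f_j\mathcal D^{-1}\tilde g_j$ are finite sums, the basic identity of refs. [5,6] reads
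$$(AB)_-=\sum_j A(\tilde f_j)\mathcal D^{-1}\tilde g_j+\sum_i f_i\mathcal D^{-1}(g_i\cdot B).\tag{3}$$

Let $R=2r+1$. The super-Lax operator is the odd operator
$$\mathcal L=\mathcal D^R+\sum_{j=0}^{R-1}v_j\mathcal D^j+\Phi\mathcal D^{-1}\Psi,\qquad \mathcal D_\theta v_{R-1}+2v_{R-2}=0 .\tag{4}$$
Here $\Phi$ is a row and $\Psi$ a column, each with $M_B$ even and $M_F$ odd entries. For $R=1$, $v_{-1}$ means the coefficient of $\mathcal D^{-1}$. The constraint is the condition for a Manin–Radul dressing to exist. The independent fields are $v_0,\dots,v_{R-2},\Phi,\Psi$.

***2.2 Nonlocal Flows***

A *test field* is a finite sum of terms $c\,\theta^sx^me^{kx}$ with $c\in\Lambda$ and $\mathrm{Re}\,k>0$. On test fields $\mathcal D$ is invertible, with $\mathcal D^{-1}=\mathcal D\int_{-\infty}^x$.

Let $\mathcal F$ consist of formal series $F_1+F_2+\cdots$. Each $F_d$ is a finite sum of monomials built from $d$ fields by products, by $\mathcal D^{\pm1}$, and by multiplication with $x$, $\theta$ and constants. Two expressions are equal if they agree on all test fields. A *flow* assigns to each independent field an element of $\mathcal F$ of the same parity, and acts on $\mathcal F$ by the chain rule.

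For even $f$ and odd $g$ a direct computation gives
$$\begin{gathered}[f\partial^j+g\partial^{j-1}\mathcal D,\ \mathcal L]=y_1\partial^{r+j}+y_2\partial^{r+j-1}\mathcal D+\text{lower orders},\\ y_1=2g-\mathcal D_\theta f,\qquad y_2=-rf'-\mathcal D_\theta g,\qquad \mathcal D_\theta y_1+2y_2=-Rf'.\end{gathered}\tag{5}$$
Thus $(f,g)\mapsto(y_1,y_2)$ is invertible. Using (5) for $j=0,-1,\dots$ produces the unique dressing operator $W=1+O(\mathcal D^{-1})$, with coefficients in $\mathcal F$, such that $\mathcal L=W\mathcal D^RW^{-1}$. Eq. (5) also shows that the commutator of $\mathcal L$ with an even operator of negative order obeys the constraint in (4).

***2.3 Additional Symmetries***

The bosonic isospectral flows are
$$K_l\mathcal L=[B_l,\mathcal L],\quad K_l\Phi=B_l(\Phi),\quad K_l\Psi=-\Psi\cdot B_l,\qquad B_l=(W\partial^lW^{-1})_+ .\tag{6}$$
The modified fermionic flows $D_n$ of ref. [5] are recalled in Section 4. They commute with the $K_l$ and obey $\{D_n,D_m\}=-2K_{R(n+m-1)}$.

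The fields evolve by $e^H$, where $H=\sum_{l\geq1} t_lK_l+\sum_{n\geq1}\theta_nD_n$. Every flow $X$ given at zero times has exactly one continuation that commutes with this evolution:
$$X(t,\theta_n)=e^{-\mathrm{ad}H}X .\tag{7}$$
A restriction on the time dependence is therefore needed. We ask only that it be polynomial in $t_2$, and set
$$\mathfrak S=\{X:\ (\mathrm{ad}K_2)^NX=0\ \text{ for some }N\}.\tag{8}$$
This is a Lie algebra by the Leibniz rule. Stripping off the odd constants gives the corresponding superalgebra.

## 3. The Recursion Operator

***3.1 Variations of the Super-Lax Operator***

Consider triples $Y=(U,\varphi,\psi)$ over $\mathcal F$, consisting of an operator of any order, a row and a column. Call $Y$ a *variation* if its *excess*
$$U_--\varphi\mathcal D^{-1}\Psi-\Phi\mathcal D^{-1}\psi$$
vanishes. A flow is the same thing as a variation with the parities of $(\mathcal L,\Phi,\Psi)$ in which $U$ has order at most $R-1$ and obeys the constraint in (4).

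For an operator $C$ put
$$\langle C\rangle=\big([C,\mathcal L],\ C(\Phi),\ -\Psi\cdot C\big).$$
By (3), its excess is zero for differential $C$, while
$$\text{excess of }\langle f\mathcal D^{-1}g\rangle=f\mathcal D^{-1}(g\cdot\mathcal L)-\mathcal L(f)\mathcal D^{-1}g .\tag{9}$$

Let $\mathcal C$ be the space of differential operators with coefficients in $\mathcal F$. Eq. (5) with $j\ge1$ removes all orders $\geq R$ from $U$, and with $j=0$, $g=0$ it enforces the constraint. So each variation $Y$ of the correct parity is uniquely a flow $\pi Y$ plus $\langle C\rangle$, with $C\in\mathcal C$ even. In particular $K_l=\pi\langle\partial^l\rangle$.

Fix $l$, and define on operators, rows and columns
$$\nabla U=K_lU-[B_l,U],\qquad \nabla\varphi=K_l\varphi-B_l(\varphi),\qquad\nabla\psi=K_l\psi+\psi\cdot B_l .$$
This operation obeys the Leibniz rule for operator products and for both actions. It kills $\mathcal L,\Phi,\Psi$, so $\nabla\langle C\rangle=\langle\nabla C\rangle$. By (3),
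$$\nabla(f\mathcal D^{-1}g)=(\nabla f)\mathcal D^{-1}g+f\mathcal D^{-1}\nabla g-[B_l,f\mathcal D^{-1}g]_+ .\tag{10}$$
Hence $\nabla$ preserves variations. For a flow $X$ we have $[K_l,X]=\nabla X-\langle X(B_l)\rangle$, that is,
$$[K_l,X]=\pi\nabla X .\tag{11}$$

We shall use one consequence repeatedly. Suppose a variation of the correct parity has the form
$$Y=Y_0+\Big\langle O+C+\sum f_i\mathcal D^{-1}g_i\Big\rangle,$$
where $O$ is a field-independent differential operator, $C\in\mathcal C$, and $\nabla$ kills $Y_0$, $f_i$ and $g_i$. Then (10) and (11) give
$$[K_l,\pi Y]=-\pi\langle[\partial^l,O]\rangle .\tag{12}$$

***3.2 Multiplication by the Super-Lax Operator***

On variations of either parity define
$$SY=\big(\mathcal LU,\ \mathcal L(\varphi),\ \psi\cdot\mathcal L+\Psi\cdot U\big)+\langle\Phi\mathcal D^{-1}\psi\rangle .\tag{13}$$
By (3), the first triple has excess $\mathcal L(\Phi)\mathcal D^{-1}\psi-\Phi\mathcal D^{-1}(\psi\cdot\mathcal L)$. This cancels the excess (9) of the second, so $SY$ is a variation.

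For $Y=\langle C\rangle$ with $C\in\mathcal C$, the first triple is $\langle\mathcal LC\rangle$, and $\Phi\mathcal D^{-1}\psi=-(\mathcal LC)_-$. Together with (10) this yields
$$S\langle C\rangle=\langle(\mathcal LC)_+\rangle,\qquad \nabla SY-S\nabla Y=-\big\langle[B_l,\Phi\mathcal D^{-1}\psi]_+\big\rangle .$$
So $S$ and $\nabla$ commute modulo $\langle\mathcal C\rangle$. Since $S$ reverses parity, we set
$$\mathcal R=\pi S^2 .$$
By (11), $\mathcal R$ acts on flows and commutes with every $\mathrm{ad}K_l$.

***3.3 Linear Sectors and the Inverse of $\mathcal R$***

At zero fields, (5) identifies the values of $v_0,\dots,v_{R-2}$ with odd differential operators $U$ modulo commutators $[C,\mathcal D^R]$. Let $\lambda$ and $\mu$ be left and right multiplication by $\partial$ on this quotient. They commute, and $\lambda-\mu=\partial_x$ is invertible.

Moreover $\lambda^R=\mu^R$, because $[\partial^R,U]=[\mathcal D^R,\mathcal D^RU+U\mathcal D^R]$. Therefore $\prod_\omega(\lambda-\omega\mu)=0$, where $\omega$ runs over the $R$-th roots of unity other than 1. The quotient thus splits into sectors on which
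$$\lambda=\omega\mu,\qquad\mu=(\omega-1)^{-1}\partial_x .$$
The projectors are polynomials in $\lambda\partial_x^{-1}$, so they preserve $\mathcal F$. We count $\Phi$ and $\Psi$ as two further sectors.

The linear part of $K_l$ acts on the $v_j$ as $\lambda^l-\mu^l$. Hence the linear part of $K_2$ is $\kappa\,\partial_x^2$ on each sector, with
$$\kappa_\Phi=1,\qquad\kappa_\Psi=-1,\qquad\kappa_\omega=\frac{\omega+1}{\omega-1}.\tag{14}$$
These numbers are distinct. None is zero, since $R$ is odd.

By (13), $\mathcal R=\mathcal R_0+{}$terms that raise the degree in the fields. On the three kinds of sector, $\mathcal R_0$ equals $\partial_x^R$, $-\partial_x^R$ and $(\omega-1)^{-R}\partial_x^R$ respectively. So $\mathcal R$ is invertible by a Neumann series. All powers $\mathcal R^k$, $k\in\mathbb Z$, preserve $\mathfrak S$ and replace $P$ by $\partial^{Rk}P$.

## 4. Superloop and Virasoro Flows

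**The operators $Q^m$.** Let $m\ge0$ and let $\epsilon$ be a constant of parity $m$. Then $\epsilon Q^m$ commutes with $\mathcal D^R$, so $\langle\epsilon Q^m\rangle$ is a variation. By (12), the flow $\pi\langle\epsilon Q^m\rangle$ commutes with all $K_l$. It has $P=\epsilon Q^m$.

**The operators $\alpha\mathcal D^{Rm}$.** Let $m\geq0$, and let $A$ be a constant matrix such that $\mathcal L^m(\Phi)A$ has the parities of $\Phi$. Put
$$Y=\big(0,\ \mathcal L^m(\Phi)A,\ -\sigma(A)\Psi\cdot\mathcal L^m\big)-\Big\langle\sum_{s=0}^{m-1}\mathcal L^{m-1-s}(\Phi)A\,\mathcal D^{-1}(\Psi\cdot\mathcal L^s)\Big\rangle .\tag{15}$$
The excesses (9) telescope and cancel that of the first triple. The operator entry is a commutator of $\mathcal L$ with an even operator of negative order. So $Y$ is a flow, and by (12) it commutes with all $K_l$. Its operator $P$ is an arbitrary even $\alpha\mathcal D^{Rm}$.

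For $m\ge1$ these are the positive-grade flows of ref. [6]. The choice $m=2n-1$, $A=\mathrm{diag}((-1)^{|\Phi_i|}\epsilon)$, with $\epsilon$ odd, gives $\epsilon D_n$. It has $P=-\epsilon\mathcal D^{R(2n-1)}$.

**The operators $P_k$.** For $k\geq0$ we adapt the ansatz of ref. [4]:
$$\mathcal O_k=\frac1R\,WE\partial^{Rk}W^{-1},\qquad\mathcal X_k=\sum_{s=0}^{2k-1}\big(s-k+\tfrac12\big)\mathcal L^{2k-1-s}(\Phi)\mathcal D^{-1}(\Psi\cdot\mathcal L^s),$$
$$2V_k=\Big(\mathcal L^{2k+1},\ (k+\tfrac12)\mathcal L^{2k}(\Phi),\ (k+\tfrac12)\Psi\cdot\mathcal L^{2k}\Big)+\big\langle(\mathcal O_k)_++\mathcal X_k\big\rangle .\tag{16}$$

Write $Z_s=\mathcal L^{2k-s}(\Phi)\mathcal D^{-1}(\Psi\cdot\mathcal L^s)$. By (3), $(\mathcal L^{2k+1})_-=\sum_{s=0}^{2k}Z_s$. The total excess is therefore
$$\sum_{s=0}^{2k}Z_s-(k+\tfrac12)(Z_0+Z_{2k})+\sum_{s=0}^{2k-1}(s-k+\tfrac12)(Z_{s+1}-Z_s)=0 .$$
From $[E,\mathcal D]=-\mathcal D$ we get $[\mathcal O_k,\mathcal L]=-\mathcal L^{2k+1}$. Hence
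$$2V_k\mathcal L=[-(\mathcal O_k)_-+\mathcal X_k,\ \mathcal L],$$
and $V_k$ is a flow. Its operator is $P_k$. Eq. (12) gives $[V_k,K_l]=\frac lRK_{l+Rk}$, so $V_k\in\mathfrak S$.

**Negative modes.** Applying $\mathcal R^{-1}$ extends the first two families to all $m\in\mathbb Z$. For $k<0$ we set
$$V_k=\mathcal R^k\Big(V_0-\frac k2\langle1\rangle\Big),\tag{17}$$
whose operator is again $P_k$. Thus every operator in (1) is realized in $\mathfrak S$. The non-negative modes are polynomial in the fields, and the negative ones are formal series.

## 5. Completeness of the Symmetry Flows

***5.1 Non-Resonance***

Consider a $d$-linear map from sectors with coefficients $\kappa_1,\dots,\kappa_d$ to a sector with coefficient $\kappa$. Suppose that on exponentials $e^{k_ix}$ it gives $e^{(\sum k_i)x}$ times a polynomial in $x$, with coefficients rational in the $k_i$. Every monomial of $\mathcal F$ has this form.

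Taking the bracket with the linear part of $K_2$ multiplies the top coefficient in $x$ by
$$\sum\kappa_ik_i^2-\kappa\Big(\sum k_i\Big)^2 .$$
By (14), this polynomial is nonzero unless $d=1$ and the two sectors coincide. Outside that case, a map killed by repeated brackets vanishes on exponentials. Differentiating in the $k_i$ shows that it vanishes on all test fields.

Applied to the lowest term of $X\in\mathfrak S$, this has two consequences:

- $X=0$ if its linear part is zero.
- The linear part is block diagonal.

We call the blocks $P$, $P'$ and $P_v$, acting on $\Phi$, $\Psi$ and the $v_j$. They are polynomial in $x$ and Laurent polynomial in $\partial$.

***5.2 Solutions up to Third Order***

For a row $\phi\propto e^{px}$ and a column $\psi\propto e^{-qx}$ with generic $p,q$, define
$$w(\phi,\psi)=\frac{\mathcal D^R(\phi)\,\mathcal D^{-1}\psi+\phi\,\mathcal D^{-1}(\psi\cdot\mathcal D^R)}{q^R-p^R}.\tag{18}$$
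Extend $w$ bilinearly, and to factors $x^m$ by differentiating in $p$ and $q$. By (3), $[w,\mathcal D^R]_-=\phi\mathcal D^{-1}\psi$. Let $\Gamma(\phi,\psi)$ be the field configuration
$$\mathcal L_+=\mathcal D^R+[w,\mathcal D^R]_+,\qquad\Phi=\phi+w(\phi),\qquad\Psi=\psi-\psi\cdot w .$$

In this subsection we work modulo terms of degree four in $(\phi,\psi)$. Then $W=1+w$ and $B_l=\partial^l+[w,\partial^l]_+$. Under the free flow $K_l^0(\phi,\psi)=(\partial^l\phi,-\psi\cdot\partial^l)$ we have $K^0_lw=[\partial^l,w]_-$. Substitution in (6) shows that $\Gamma$ carries $K^0_l$ to $K_l$. For example,
$$K_l^0\big(w(\phi)\big)=[\partial^l,w]_-(\phi)+w(\partial^l\phi)=\partial^lw(\phi)+[w,\partial^l]_+(\phi).$$

For $X\in\mathfrak S$ put $X^0(\phi,\psi)=(P\phi,P'\psi)$ and $\Delta_X=X\circ\Gamma-X^0\Gamma$. The chain rule gives
$$\Delta_{[K_2,X]}=K_2^0\Delta_X-dK_2|_\Gamma\,\Delta_X,$$
where $dK_2$ is the Fréchet derivative. Now $\Delta_X$ has no linear term. By (8), its lowest term is killed by repeated brackets with the linear part of $K_2$. Section 5.1 therefore gives $\Delta_X=0$ through degree three.

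Set
$$T(\phi_1,\psi,\phi_2)=w(\phi_1,\psi)(\phi_2)+w(\phi_2,\psi)(\phi_1).$$
The part of the $\Phi$-component of $\Delta_X=0$ that is trilinear in $\phi_1,\psi,\phi_2$ reads
$$T(P\phi_1,\psi,\phi_2)+T(\phi_1,P'\psi,\phi_2)+T(\phi_1,\psi,P\phi_2)-P\,T(\phi_1,\psi,\phi_2)=\mathcal Y .\tag{19}$$
Here $\mathcal Y$ has two kinds of terms. The first are cubic monomials of $X\Phi$ evaluated on $\phi_1,\psi,\phi_2$. The second are quadratic monomials evaluated on $\phi_i$ and $[w(\phi_j,\psi),\mathcal D^R]_+$.

***5.3 The Double Residue***

Take $\phi_i=e^{p_ix}a_i(p_i)$ and $\psi=e^{-qx}b(q)$, with amplitudes that are Laurent polynomials in the momenta and depend on $\theta$. Both sides of (19) are meromorphic in the momenta. Fix $q\ne0$ and $\omega$ with $\omega^R=1$, and take the residue at $p_1=\omega q$ and at $p_2=q$.

The right-hand side contributes nothing. The subexpressions to which $\mathcal D^{-1}$ is applied in a monomial are nested or disjoint, so at most one pair of the three fields is integrated together. The denominators $p_1$, $p_2$, $q$, $p_1+p_2$ and $p_1+p_2-q$ do not vanish at our point. The remaining denominators of a given term of $\mathcal Y$ involve only $(p_1,q)$ or only $(p_2,q)$. Each term is therefore holomorphic in $p_2$ or in $p_1$.

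Modulo total $p$-derivatives, $e^{px}$ times a polynomial in $x$ equals $e^{px}a(p)$ for a unique amplitude $a$. On amplitudes, operators act faithfully by $\partial\mapsto p$, $x\mapsto-\partial_p$, and similarly for $\psi$. The residues kill derivatives in $p_1$ and $p_2$, and they commute with $P$ and $\partial_q$. So (19), taken modulo $q$-derivatives, says that **$(P,P')$ is a derivation of the triple product of amplitudes given by the double residue of $T$.**

We now compute this product. On amplitudes put
$$Z=\mathcal D^R=p^r(\partial_\theta+p\theta),\qquad Q=\partial_\theta-p\theta .$$
The residue of $\mathcal D^{-1}(e^{kx}h)$ at $k=0$ is $\partial_\theta h$. So the double residue of $w(\phi_1,\psi)(\phi_2)$ has momentum $p=\omega q$ and amplitude
$$-\frac{\omega q^{1-R}}R\sum_i\Big[(Z_pa_{1i})\,\partial_\theta(b_ia_2)+a_{1i}\,\partial_\theta(b_iZ_qa_2)\Big].\tag{20}$$
The other term of $T$ contributes only for $\omega=1$, when it gives (20) with $a_1\leftrightarrow a_2$.

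The even operators in $\theta$ that commute with $Z$ form the associative algebra
$$\mathcal A=\{c_0+c_1Q\},\qquad c_0\text{ even},\ c_1\text{ odd in }\Lambda[p^{\pm1}].$$
Put $e_i=\theta$ if $\Phi_i$ is odd and $e_i=Z\theta=p^r$ if it is even. Then $a_i=c_i(e_i)$ for a unique $c_i\in\mathcal A$. So a row amplitude becomes a row $\mathbf c$ over $\mathcal A$.

To $b_i$ attach $\hat b_i=ZN_i+N_iZ$, where $N_i(f)=e_i\partial_\theta(b_if)$. This operator commutes with $Z$, and evaluating it on $\theta$ gives
$$\beta_1+\theta\beta_0\mapsto p^r(\beta_0-\beta_1Q)\quad(b_i\text{ odd}),\qquad\beta_0+\theta\beta_1\mapsto p^{2r}(p\beta_0+\beta_1Q)\quad(b_i\text{ even}).$$
So $b_i\mapsto\hat b_i$ is a bijection onto $\mathcal A$. Let $\mathbf b$ be the column with entries $-q^{1-R}\hat b_i/R$.

Finally, write $\omega=\varepsilon^2$ with $\varepsilon^R=1$. The substitution $\theta\to\varepsilon\theta$ takes $Z_q$ to $Z_p$, $Q_q$ to $\varepsilon^{-1}Q_p$, and $e_i(q)$ to $\varepsilon e_i(p)$. Let $\gamma$ be the automorphism $Q\mapsto\varepsilon^{-1}Q$ of $\mathcal A$. Then (20) equals $\omega\,\mathbf c_1\gamma(\mathbf b\mathbf c_2)$. Hence $(P,P')$ is a derivation of each of the products
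$$\text{(i)}\ \ \mathbf c_1\mathbf b\mathbf c_2+\mathbf c_2\mathbf b\mathbf c_1,\qquad\qquad\text{(ii)}\ \ \mathbf c_1\gamma(\mathbf b\mathbf c_2),\quad\gamma\ne1 .\tag{21}$$

***5.4 Derivations of the Triple Products***

Let $\mathbf e_i$ be the unit rows. For $A\in\mathrm{Mat}_M(\mathcal A)$, the pair $\mathbf c\mapsto\mathbf cA$, $\mathbf b\mapsto-A\mathbf b$ is a derivation of (i). Choose $A$ so that the remainder of $P$, after subtracting this pair, kills every $\mathbf e_i$.

Apply the remainder to $\mathbf e_i\mathbf b\mathbf e_i$. This shows that it acts on the $i$-th entries of both $\mathbf c$ and $\mathbf b$ by one map $d_i$, with $d_i(1)=0$.

If $M\geq2$, take $\mathbf c_1=c\,\mathbf e_i$, $\mathbf b=c'\mathbf e_i^T$ and $\mathbf c_2=c''\mathbf e_j$ with $i\ne j$. Then
$$d_j(cc'c'')=d_i(c)c'c''+c\,d_i(c')c''+cc'd_j(c'').$$
So all $d_i$ equal a single derivation $d$ of $\mathcal A$. If $M=1$, taking $\mathbf b=1$ shows only that $d$ is a derivation of the symmetrized product $cc'+c'c$. In both cases
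$$P\mathbf c=d(\mathbf c)+\mathbf cA,\qquad P'\mathbf b=d(\mathbf b)-A\mathbf b .\tag{22}$$

If $M=1$ and $R>1$, use (ii) with $\mathbf c_2=1$. It gives $d(c\,\gamma b)-d(c)\gamma b=c\,J(b)$, with $J$ independent of $c$. Setting $c=1$ gives $J(b)=d(\gamma b)$. So $d$ is a derivation of $\mathcal A$ whenever $(R,M)\neq(1,1)$.

Multiplication in $\mathcal A$ is
$$cc'=c_0c_0'+(c_0c_1'+c_1c_0')Q+p\,c_1c_1' .$$
The last term is antisymmetric. The symmetrized product is thus that of the elements $c_0+c_1\xi$, where $\xi$ is a Grassmann variable. Its derivations are the vector fields
$$d=(f_0+f_1\xi)\partial_p+(h_1+h_0\xi)\partial_\xi,\tag{23}$$
with $f_0,h_0$ even and $f_1,h_1$ odd in $\Lambda[p^{\pm1}]$. Such a $d$ also respects the term $p\,c_1c_1'$ exactly when $f_1=0$ and $f_0=2ph_0$.

Assume now that $(R,M)\ne(1,1)$. The term $h_1\partial_\xi$ is the commutator with $-h_1Q/2p$, so it is a sum of a left and a right multiplication. The pair $\mathbf c\mapsto c\,\mathbf c$, $\mathbf b\mapsto-\mathbf b\,c$ is a derivation of all the products (21). Subtracting such a pair, we may assume that (22) holds with $d(Q^m)=m\,h_0Q^m$.

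Condition (ii) then becomes
$$d(\gamma C)-\gamma(dC)=[A-\gamma A,\ \gamma C]\qquad\text{for all }C\in\mathrm{Mat}_M(\mathcal A).$$
The choice $C=p\mathbf 1$ gives $\gamma h_0=h_0$. The left side then vanishes for every $C$, so $A-\gamma A$ is central. Averaging over $\gamma$ shows that $A$ is a central scalar plus a matrix with entries in $\Lambda[Q^{\pm R}]$. Also $h_0\in\Lambda[p^{\pm R}]$. For $R=1$ these conclusions hold trivially.

It remains to translate back to operators.

- Left multiplications, including the central scalars, are combinations of the $Q^m$.
- Since $\mathcal D^n\theta=\pm Q^n\theta$, right multiplications by matrices over $\Lambda[Q^{\pm R}]$ are combinations of the $\alpha\mathcal D^{Rm}$.
- Since $[E,Q]=-Q$ and each $e_i$ is an eigenvector of $E$, the map $d$ equals $-h_0(\partial)E$ up to such a right multiplication.

Thus $P$ lies in the span of (1).

For $R=M=1$, let $(\vartheta,\bar\vartheta)$ be $(\theta,\partial_\theta)$ if $\Phi$ is even and $(\partial_\theta,\theta)$ if it is odd. Multiplication by $\xi$ acts on amplitudes as $\vartheta$, up to a sign and a power of $p$. So (22) and (23) place $P$ in the span of
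$$\partial^k\cdot\{1,\ \vartheta,\ \bar\vartheta,\ \vartheta\bar\vartheta,\ x,\ x\vartheta\},\qquad k\in\mathbb Z .\tag{24}$$

***5.5 The Operator $P$ Determines the Symmetry***

Suppose $P=0$. Then $P'=0$ by (22). The bilinear part of the $v$-component of $\Delta_X=0$ now says that $P_v[w,\mathcal D^R]_+$ is a sum of quadratic monomials in $\phi,\psi$. These have no pole at $p=\omega q$ for $\omega\neq1$. Hence $P_v$ kills $[w_\omega,\mathcal D^R]$, where $w_\omega$ is the residue of (18) at $p=\omega q$.

Fix $k=p-q\neq0$. By Section 5.3, the $w_\omega$ fill a space of dimension $(1|1)$, namely a copy of $\mathcal A$ at fixed momentum. By (5), the map $w_\omega\mapsto[w_\omega,\mathcal D^R]$ is injective. Its image lies in the sector $\omega$, because $(w_\omega\partial)_-=q\,w_\omega$.

The $R-1$ sectors together supply dimension $(R-1|R-1)$. This is the dimension of the space of all $v_0,\dots,v_{R-2}$ proportional to $e^{kx}$. So $P_v=0$, and Section 5.1 gives $X=0$.

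We may therefore write $X=\delta_P$. Comparing linear parts gives
$$[\delta_{P},\delta_{\tilde P}]=-\delta_{[P,\tilde P]}.\tag{25}$$

## 6. The Case $R=M=1$: $N=2$ Super-Virasoro Symmetry

Put $\rho=\mathcal D_\theta^{-1}(\Psi\Phi)$, $a=\mathcal D_\theta\Phi$ and $b=\mathcal D_\theta\Psi$. Then $\mathcal L=\mathcal D-2\rho+\Phi\mathcal D^{-1}\Psi$, and by (3),
$$\mathcal L^2=\partial+\mathcal L(\Phi)\mathcal D^{-1}\Psi+\Phi\mathcal D^{-1}(\Psi\cdot\mathcal L).$$
Expanding with $\mathcal D^{-1}g=\sigma(g)\mathcal D^{-1}+(\mathcal D_\theta g)\mathcal D^{-2}+\cdots$ gives
$$B_2=\partial^2+2\rho'\mathcal D+2u,\qquad u=\mathcal L(\Phi)\,b+\Phi\,\mathcal D_\theta(\Psi\cdot\mathcal L).$$

***6.1 Bosonic Eigenfunctions***

Here $\mathcal L(\Phi)=a-\rho\Phi$ and $\Psi\cdot\mathcal L=-b-\rho\Psi$. Hence $\rho'=a\Psi+\Phi b$ and $u=ab-\Phi\Psi'-\Phi^2\Psi^2$. In (6) all terms containing $a$ or $b$ cancel:
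$$K_2\Phi=\Phi''-2\Phi^2\Psi'-2\Phi^3\Psi^2,\qquad K_2\Psi=-\Psi''-2\Psi^2\Phi'+2\Phi^2\Psi^3 .\tag{26}$$
This is the Gerdjikov–Ivanov system [15], with $\theta$ as a mere parameter.

***6.2 Fermionic Eigenfunctions***

Here $\mathcal L(\Phi)=a-3\rho\Phi$ and $\Psi\cdot\mathcal L=b+3\rho\Psi$. Hence $\rho'=b\Phi-a\Psi$ and $u=ab+\Phi\Psi'$, and
$$K_2\Phi=\Phi''+4ab\Phi-2a^2\Psi,\qquad K_2\Psi=-\Psi''-4ab\Psi+2b^2\Phi .\tag{27}$$
It follows that $K_2\rho=\mathcal D_\theta(\Psi\Phi'-\Psi'\Phi)$, so
$$K_2\rho-\rho''=2a\Psi'-2b'\Phi,\qquad K_2\rho+\rho''=2b\Phi'-2a'\Psi .$$
Applying $\mathcal D_\theta$ to (27) gives
$$K_2a=a''+2a^2b+4b\Phi'\Phi+4a\Psi'\Phi-4a\Phi'\Psi,$$
$$K_2b=-b''-2ab^2-4b\Phi'\Psi-4a\Psi'\Psi+4b\Psi'\Phi .$$

Put $\tilde a=a-2\rho\Phi$ and $\tilde b=b+2\rho\Psi$. The last four equations and (27) combine to
$$K_2\tilde a=\tilde a''+2\tilde a^2\tilde b,\qquad K_2\tilde b=-\tilde b''-2\tilde a\tilde b^2 .\tag{28}$$
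Moreover, (27) is unchanged when $(a,b)$ is replaced by $(\tilde a,\tilde b)$. So $(\Phi,-\Psi)$ solves the linearization of (28). The even superfields
$$\Phi^\sharp=\tilde a|_{\theta=0}+\theta\Phi,\qquad\Psi^\sharp=\tilde b|_{\theta=0}-\theta\Psi$$
therefore obey the AKNS system (28), again with $\theta$ as a parameter.

This change of variables stays within $\mathcal F$, since $f|_{\theta=0}=\mathcal D_\theta(\theta f)$. It is invertible, since $\rho'=\tilde b\Phi-\tilde a\Psi$. Its linear part is $\Phi^\sharp=(\partial_\theta+\theta)\Phi$, and this operator conjugates $\theta$ into $\partial_\theta$.

***6.3 The Odd Recursion Operator***

Both systems are thus of the type found for super-KdV in refs. [16]. In the variables $(\Phi,\Psi)$ or $(\Phi^\sharp,\Psi^\sharp)$ respectively, $K_2$ contains no odd derivative. So multiplying both components of a flow by $\theta$ commutes with $\mathrm{ad}K_2$. This defines a nilpotent odd recursion operator $\Xi$ on $\mathfrak S$ (compare ref. [17]). Up to sign, it replaces $P$ by $\vartheta P$.

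The flows of Section 4 realize $\partial^k$, $\vartheta\partial^k$, $\bar\vartheta\partial^k$ and $P_k$. Applying $\Xi$ to the last two families gives $\vartheta\bar\vartheta\partial^k$ and $\vartheta P_k$. Hence all operators (24) occur.

Under $\partial\mapsto p$, $x\mapsto-\partial_p$, the operators (24) span the differential operators of order at most one in the variables $(p,\vartheta)$. For $n\in\mathbb Z$ and $s\in\mathbb Z+\frac12$ put
$$L_n=\partial^{n+1}x-\tfrac{n+1}2\partial^n\vartheta\bar\vartheta,\qquad J_n=\partial^n\vartheta\bar\vartheta,\qquad G^+_s=\partial^{s+\frac12}x\vartheta,\qquad G^-_s=\partial^{s+\frac12}\bar\vartheta .$$
Their nonzero brackets are
$$\begin{gathered}[L_n,L_m]=(n-m)L_{n+m},\qquad[L_n,J_m]=-mJ_{n+m},\qquad[J_n,G^\pm_s]=\pm G^\pm_{n+s},\\ [L_n,G^\pm_s]=\big(\tfrac n2-s\big)G^\pm_{n+s},\qquad\{G^+_s,G^-_{s'}\}=L_{s+s'}+\tfrac{s-s'}2J_{s+s'} .\end{gathered}$$
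By (25), the flows $-\delta_P$ attached to these operators form the centerless $N=2$ super-Virasoro algebra.

## 7. The Full Algebra of Additional Symmetries

***7.1 Fermionic Hierarchies***

Sections 4 and 5 prove (B), and Sections 5 and 6 prove (C).

To finish (A), we compute (7) by means of (25). The operator of $H$ is $h(\partial)+\Theta(\partial)\mathcal D^R$, where $h$ is an even scalar and $\Theta$ an odd one. Every $P$ has degree at most one in $x$, so at most one of these scalars is differentiated in any term of a repeated commutator. A nonzero term can then contain only the factors $h'$, $\Theta$ and $\Theta'$, and at most one primed factor. Since $\Theta^2=0$, we get $(\mathrm{ad}H)^3X=0$.

For the Virasoro flows, $[P_k,P_m]=(k-m)P_{k+m}$. Define $K_l$ and $D_n$ for all integers by their operators $\partial^l$ and $-\mathcal D^{R(2n-1)}$. Then (25) gives
$$[V_k,V_m]=(m-k)V_{k+m},\qquad[V_k,K_l]=\frac lRK_{l+Rk},\qquad[V_k,D_n]=\big(n-\tfrac12\big)D_{n+k}.$$
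Eq. (7) becomes
$$V_k(t,\theta_n)=V_k+\sum_l\frac lR\,t_lK_{l+Rk}+\sum_n\big(n-\tfrac12\big)\theta_nD_{n+k}+\frac12\sum_{n,m}(n-m)\theta_n\theta_mK_{R(n+m+k-1)} .\tag{29}$$
For every $k\in\mathbb Z$, these flows commute with the bosonic and the modified fermionic evolution. They are the Virasoro symmetries missing in ref. [6].

Now let $(R,M)\neq(1,1)$. By (1), all odd elements of $\mathfrak S$ have $x$-independent $P$. The Neveu–Schwarz and Ramond algebras are generated by their odd parts. So the image of either one in $\mathfrak S$ consists of matrices over $\mathbb C[\partial^{\pm1}]$.

Replacing $\partial$ by any nonzero number gives a finite-dimensional representation. Such a representation vanishes on the Virasoro subalgebra, and hence on the odd generators too. The image is therefore zero, which proves (D) for odd $R$.

No $P$ has degree two or more in $x$. So the higher super-$W_{1+\infty}$ generators do not occur for any odd $R$.

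***7.2 Bosonic Hierarchies***

Let $R=2r$ and $M\ge1$. The super-Lax operator is now the even operator
$$L=\partial^r+\sum_{j\le2r-3}v_j\mathcal D^j+\Phi\mathcal D^{-1}\Psi .$$
In (8) we require polynomial dependence on $t_3$ as well as $t_2$. The arguments of Section 5 apply with the following changes.

- Eq. (5) is replaced by $[(f+g\mathcal D)\partial^j,L]=-r(f'+g'\mathcal D)\partial^{j+r-1}+\cdots$. The sectors are labelled by $\omega^r=1$, $\omega\neq1$, and the numbers (14) are still distinct. Only $\kappa_{-1}$ can vanish. On that sector the linear part of $K_3$ is $\frac14\partial_x^3$, and we use $K_3$ in Section 5.1 when $d\geq2$.
- Eq. (18) is replaced by $w=(q^r-p^r)^{-1}\phi\mathcal D^{-1}\psi$. Its residues $w_\omega$ have dimension $(2|2)$, which accounts for the $2(r-1)$ superfields $v_j$.
- Up to a scalar factor, the double residue at $\omega=1$ is $\{a_1,\beta,a_2\}=a_1\beta a_2+a_2\beta a_1$. Here the $a_i$ are arbitrary even supermatrices of size $(1|1)\times(M_B|M_F)$, and $\beta=\partial_\theta\circ b$ is one of the transposed size.

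The pair $(P,P')$ is a derivation of this product, which vanishes for all $a_1,a_2$ only when $\beta=0$. So $P$ determines $P'$, and then determines $X$ as in Section 5.5.

The product is linear over $\mathbb C[p^{\pm1}]$. Comparing the derivation identity for $a_2$ and for $p\,a_2$ shows that $[P,p]$ commutes with every map $a_2\mapsto\{a_1,\beta,a_2\}$. These maps include left and right multiplication by all off-diagonal matrix units, times powers of $p$. They generate the full matrix algebra, so $[P,p]$ is an even scalar function of $p$.

Thus $P$ has degree at most one in $x$, and odd symmetries have $x$-independent $P$. The argument of Section 7.1 now proves (D) for even $R$.

## 8. Outlook

Among vacuum-preserving flows, we have found the complete symmetry algebra of every fermionic $SKP_{(R;M_B,M_F)}$ hierarchy with $M\ge1$. Virasoro symmetry is always present. Super-Virasoro symmetry occurs exactly for $SKP_{(1;1,0)}$ and $SKP_{(1;0,1)}$, where it is $N=2$. Some questions remain open:

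- Extending the classification to flows that move the vacuum, including the negative-grade flows of ref. [6].
- Finding the action of (29) and of $G^\pm_s$ on the super-tau function, together with any central extension.
- Establishing convergence of the negative modes (17) in suitable function spaces.
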